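\documentclass[a4paper,11pt]{article}

\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\cx}{cx}
\DeclareMathOperator{\GL}{GL}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\sch}{\mathsf{f}}
\newcommand{\tExt}{\widehat{\mathrm{Ext}}{}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{main}{Theorem}
\newtheorem*{corintro}{Corollary}
\newtheorem*{probintro}{Problem}
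\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{expl}[thm]{Example}
\newtheorem{noth}[thm]{}

\begin{document}

\begin{center}
{\bf\Large Complexities and Vertices of Simple Modules in Rouquier Blocks,\\
\vspace*{0.5em} and a Converse to a Theorem of Kn\"orr}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We determine the complexity of every simple module in a Rouquier block of a
symmetric group, for all weights and all primes $p$. We also classify the
simple modules with abelian vertices in these blocks, and find all vertices
when the weight is less than $p^2$.

\smallskip\noindent
{\bf MR Subject Classification:} 20C20, 20C30, 20J06
\end{abstract}

\section{Introduction and Results}\label{sec:intro}

\begin{noth}\label{noth:results}
Let $k$ be an algebraically closed field of characteristic $p>0$.
Two basic invariants measure how far an indecomposable module over a group
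algebra is from being projective: its \emph{vertices}, the minimal subgroups
relative to which it is projective, and its \emph{complexity}, the rate of
growth of its minimal projective resolution.

For the simple modules of the symmetric groups $\fS_n$ neither invariant is
known in general. Vertices have been found in small degrees \cite{DKZ} and for
special families, such as the basic spin modules \cite{DKspin} and the modules
labelled by hooks \cite{DG}; for complexities see \cite{HN,LT,LW}.
The natural blocks on which to test these questions are the
\emph{Rouquier blocks}, also called RoCK blocks. Every block of a symmetric
group is derived equivalent to one of them \cite{CR}, and for $p=2$ all but
$w-1$ of the blocks of a given weight $w\geq 1$ are Rouquier blocks.

\begin{probintro}
Determine the complexities and the vertices of the simple modules in a
Rouquier block of weight $w$.
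\end{probintro}

For $w<p$ the defect groups are abelian, and the answer is uniform. The
vertices are the defect groups, by Kn\"orr \cite{Kn}, and the complexity is
$w$, by Lim and Tan \cite{LT}. To our knowledge, both parts of the problem have
remained open for $w\geq p$. It turns out that in this range the answer is
governed by $p$-adic expansions.

\medskip
The simple modules $D(\bl)$ in a Rouquier block of weight $w$ are labelled by
the tuples $\bl=(\lambda^1,\ldots,\lambda^{p-1})$ of partitions of total size
$w$; see Theorem \ref{thm:input}. There is a unique way of writing
$$\lambda^i=\sum_{j\geq 0}p^j\lambda^{ij}$$
with $p$-restricted partitions $\lambda^{ij}$. Put $m_{ij}:=|\lambda^{ij}|$,
and let $Q_{ij}\leq\fS_{m_{ij}}$ be a vertex of the simple
$k\fS_{m_{ij}}$-module labelled by the $p$-restricted partition
$\lambda^{ij}$. Let $E_j\leq\fS_{p^j}$ be an elementary abelian group of order
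$p^j$ acting regularly. For $Q\leq\fS_m$ we view $E_j\wr Q=E_j^m\rtimes Q$ as
a subgroup of $\fS_{p^jm}$.

\begin{main}
Let $D=D(\bl)$ be a simple module in a Rouquier block of weight $w$.

\smallskip
{\rm (a)} The complexity of $D$ is $\sum_{i,j}m_{ij}$.

\smallskip
{\rm (b)} The module $D$ has a vertex $\prod_{i,j}R_{ij}$, where
$R_{ij}\leq\fS_{p^{j+1}m_{ij}}$ contains $E_{j+1}\wr Q_{ij}$ and has the same
orbits as this subgroup.

\smallskip
{\rm (c)} The vertices of $D$ are abelian if and only if all $\lambda^{ij}$
are $p$-cores. In this case $\prod_{i,j}E_{j+1}^{m_{ij}}$ is a vertex of $D$.

\smallskip
{\rm (d)} Let $w<p^2$, and let $u_i$ be the $p$-weight of $\lambda^{i0}$.
Then a vertex of $D$ is
$$\prod_{i=1}^{p-1}\Big((E_1\wr E_1)^{u_i}\times E_1^{m_{i0}-pu_i}
\times E_2^{m_{i1}}\Big).$$
\end{main}

Thus the problem is solved completely for complexities. For vertices we fall
short of this. If $w\geq p^2$ we always find the orbits of a vertex, but not
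always its order, and Example \ref{expl:strict} shows that the inclusion in
(b) can be proper.
\end{noth}

\begin{noth}
One step of our proof uses the method of Danz and K\"ulshammer \cite{DK} and of
Danz and M\"uller \cite{DM}. By Kn\"orr's Theorem, a vertex $R$ of a simple
module belongs to a self-centralizing Brauer pair, and in a symmetric group
this can be read as a condition on the orbits of $R$. In a block of weight $w$
it forces $R$ to move exactly $pw$ points, and it gives $pw\leq|R|$. In
\cite{DM} bounds of this kind are used to verify cases of Feit's finiteness
conjecture. It is remarked there that the converse of Kn\"orr's Theorem fails,
and that no characterization of the pairs coming from vertices is known.
The theorem above provides one for elementary abelian groups.

\begin{corintro}
Let $B$ be a Rouquier block of weight $w\geq 1$.

\smallskip
{\rm (a)} Let $p$ be odd. An elementary abelian $p$-subgroup is a vertex of a
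simple $B$-module if and only if it is the first component of a
self-centralizing Brauer $B$-pair.

\smallskip
{\rm (b)} The block $B$ has a periodic simple module if and only if $w=p^j$
for some $j\geq 0$. There are then exactly $p-1$ of them, and they have vertex
$E_{j+1}$, of order $pw$.
\end{corintro}

In particular, the bound $pw\leq|R|$ is attained for infinitely many $w$, for
every prime. For odd $p$ we know of no earlier example of a simple
$k\fS_n$-module whose vertices are not Sylow subgroups of Young subgroups.

\medskip
The proof runs as follows. Since a vertex of $D$ moves all of $pw$ points,
Green correspondence moves the problem to a module $D^\natural$ for
$\fS_{pw}$. By work of Evseev \cite{E}, Evseev and Kleshchev \cite{EK}, and
Kleshchev and Muth \cite{KM}, which builds on ideas of Chuang and Kessar
\cite{CK} and of Turner \cite{T}, the module $D^\natural$ is described by
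polynomial functors. Steinberg's tensor product theorem then reduces us to a
single Frobenius twist; this is the Reduction Theorem \ref{thm:reduction}.

Next we examine Brauer pairs one orbit at a time. This shows that a $j$-fold
Frobenius twist is projective over every $p$-subgroup whose orbits have length
at most $p^j$, and gives the upper bounds. One step here is a case of Benson's
principle \cite{BePr} that a module whose variety is a line in general position
is induced from the stabilizer of that line; we include a direct proof of what
we need. The lower bounds come from a multiplicity module in the sense of Puig,
which we identify with a simple module of a smaller symmetric group.
\end{noth}

\begin{noth}
Section \ref{sec:setup} fixes notation and states the results taken from the
literature. In Section \ref{sec:reduction} we prove the Reduction Theorem,
state Theorem \ref{thm:layer} on a single Frobenius twist, and deduce the
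results above. Sections \ref{sec:orbits}--\ref{sec:young} contain the proof of
Theorem \ref{thm:layer}, and Section \ref{sec:examples} gives examples.

\medskip
All modules are finite-dimensional over $k$. We write $\cx(M)$ for the
complexity of $M$ and $\boxtimes$ for outer tensor products. An outer tensor
product of indecomposable modules is indecomposable, and the product of their
vertices is a vertex of it \cite{Ku}. Our general references are \cite{NT} for
modular representation theory and \cite{JK} for the symmetric groups.
\end{noth}

\section{Rouquier Blocks, Polynomial Functors, and Varieties}\label{sec:setup}

Nothing in this section is new. Its main purpose is to state
Theorem \ref{thm:input}, which is all that we will use about Rouquier blocks.

\begin{noth}\label{noth:blocks}
{\sl Blocks.}\;
Fix a $p$-core $\kappa$ of size $r$. For $v\geq 0$ let $B_v$ be the block of
$k\fS_{r+pv}$ with core $\kappa$ and weight $v$, and let $b_v$ be its block
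idempotent. The block $B_0$ is a matrix algebra, whose simple module is the
projective Specht module $S^\kappa$.

When dealing with $B_w$ we put $n:=r+pw$,
$$\Omega_v:=\{r+1,\ldots,r+pv\}\quad(0\leq v\leq w),\qquad\Omega:=\Omega_w,$$
and we let $\fS_{pw}$ act on $\Omega$. The Sylow $p$-subgroups of $\fS_{pw}$
are defect groups of $B_w$. For a $B_w$-module $X$ let
$$X^\natural:=\Hom_{k\fS_r}(S^\kappa,X),\qquad\text{so that}\qquad
b_0X\cong S^\kappa\boxtimes X^\natural$$
as modules for $\fS_r\times\fS_{pw}$.

The block $B_w$ is a \emph{Rouquier block} if $\kappa$ has an abacus display
with $p$ runners in which each runner after the first carries at least $w-1$
more beads than the preceding one. Then $B_v$ is a Rouquier block for every
$v\leq w$.
\end{noth}

\begin{noth}\label{noth:hecke}
{\sl Hecke algebras.}\;
Let $\cH_d$ be the degenerate affine Hecke algebra, generated by $k\fS_d$ and
commuting elements $x_1,\ldots,x_d$; see \cite{Kbook}. An $\cH_{pd}$-module has
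\emph{content $d\delta$} if every simultaneous generalized eigenvalue of
$(x_1,\ldots,x_{pd})$ on it contains each element of $\mathbb{F}_p$ exactly $d$
times.

For a composition $\nu=(\nu_1,\ldots,\nu_t)$ of $d$ let
$\cH_{p\nu}\subseteq\cH_{pd}$ be the parabolic subalgebra, and let
$\fS_{p\nu}\leq\fS_{pd}$ be the Young subgroup. Given an $\cH_{pd}$-module $M$,
let $\res_\nu M$ be the largest direct summand of its restriction to
$\cH_{p\nu}$ that has content $\nu_s\delta$ for the $s$-th tensor factor, for
all $s$. It has a canonical complement, the sum of the remaining generalized
eigenspaces. We write $M_1\circ\cdots\circ M_t$ for the $\cH_{pd}$-module
induced from an $\cH_{p\nu}$-module $M_1\boxtimes\cdots\boxtimes M_t$.

Whenever we speak of vertices or complexities, we regard an $\cH_{pd}$-module
as a $k\fS_{pd}$-module. Induction from $\cH_{p\nu}$ to $\cH_{pd}$ then becomes
ordinary induction from $\fS_{p\nu}$ to $\fS_{pd}$.

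If $X$ is a $B_w$-module then $X^\natural$ is an $\cH_{pw}$-module of content
$w\delta$, with $x_a$ acting as the $(r+a)$-th Jucys--Murphy element. The
blocks of a symmetric group are distinguished by the multisets of eigenvalues
of the Jucys--Murphy elements. Hence, if $\nu$ is a composition of $w$ with
partial sums $v_1<\cdots<v_t=w$, then
\begin{equation}\label{equ:trunc}
b_0b_{v_1}\cdots b_{v_{t-1}}X\cong S^\kappa\boxtimes\res_\nu X^\natural .
\end{equation}
\end{noth}

\begin{noth}\label{noth:functors}
{\sl Polynomial functors.}\;
Let $\cP_d$ be the category of strict polynomial functors of degree $d$ over
$k$. It is equivalent to the module category of the Schur algebra $S(h,d)$ for
any $h\geq d$; see \cite{FS,Gr}. Its simple objects $L(\lambda)$ are labelled
by the partitions of $d$. We write $I$ for the identity functor and $\Lambda^a$
for the exterior powers. The products
$\Lambda^\nu:=\Lambda^{\nu_1}\otimes\cdots\otimes\Lambda^{\nu_t}$ span the
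Grothendieck group of $\cP_d$.

For a composition $\nu$ of $d$ let $\cP_\nu$ be the category of functors in
$t$ variables of multidegree $\nu$. Setting all variables equal gives a functor
$\Delta:\cP_\nu\to\cP_d$, with
$\Delta(F_1\boxtimes\cdots\boxtimes F_t)=F_1\otimes\cdots\otimes F_t$. Its
right adjoint sends $F$ to the component $F_\nu$ of multidegree $\nu$ of
$F(V_1\oplus\cdots\oplus V_t)$.

The Schur functor $\sch(F):=F_{(1^d)}(k,\ldots,k)$ is an exact functor from
$\cP_d$ to $k\fS_d$-modules. We have
$\sch(F)\cong\Hom(I^{\otimes d},F)\cong\Hom(F,I^{\otimes d})^*$ and
$\sch(\Lambda^\nu)\cong\Ind_{\fS_\nu}^{\fS_d}(\mathrm{sgn})$. The modules
$D_\mu:=\sch(L(\mu))$, for $p$-restricted $\mu$, represent the isomorphism
classes of simple $k\fS_d$-modules, and $\sch$ kills the other simple functors.
The module $D_\mu$ is projective if and only if $\mu$ is a $p$-core.

Let $F^{(j)}$ be the $j$-th Frobenius twist of $F$, that is, the composite of
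$F$ with $I^{(j)}$. Then $L(\lambda)^{(j)}\cong L(p^j\lambda)$. By Steinberg's
tensor product theorem,
\begin{equation}\label{equ:steinberg}
L\Big(\sum_jp^j\mu^j\Big)\cong\bigotimes_jL(\mu^j)^{(j)}
\qquad\text{for $p$-restricted partitions }\mu^j.
\end{equation}
The functor $I^{(j)}$ is additive. So, for $F\in\cP_m$, we have
$(F^{(j)})_\nu=0$ unless $p^j$ divides all parts of $\nu$, and, naturally in
$F$,
\begin{equation}\label{equ:multilinear}
(F^{(j)})_{(p^j,\ldots,p^j)}\cong
(I^{(j)}\boxtimes\cdots\boxtimes I^{(j)})\otimes_k\sch(F).
\end{equation}
\end{noth}

\begin{thm}[Kleshchev--Muth, Evseev, Evseev--Kleshchev]\label{thm:input}
Let $B_w$ be a Rouquier block. For $1\leq i\leq p-1$ and $d\geq 0$ there are a
quotient algebra $\cS_{i,d}$ of $\cH_{pd}$, whose modules have content
$d\delta$, and an equivalence $\beta_i$ from $\cP_d$ to the category of
$\cS_{i,d}$-modules, with the following properties. Here $\beta_i$ also denotes
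the resulting equivalence from $\cP_\nu$ to the category of modules for
$\cS_{i,\nu_1}\otimes\cdots\otimes\cS_{i,\nu_t}$.

\smallskip
{\rm (a)} $\beta_i(\Delta G)\cong\Ind_{\cH_{p\nu}}^{\cH_{pd}}\beta_i(G)$,
naturally in $G\in\cP_\nu$. In particular,
$\beta_i(F\otimes F')\cong\beta_i(F)\circ\beta_i(F')$.

\smallskip
{\rm (b)} $\res_\nu\beta_i(F)\cong\beta_i(F_\nu)$, naturally in $F\in\cP_d$.

\smallskip
{\rm (c)} For $v\leq w$, the simple $B_v$-modules can be labelled $D(\bl)$,
where $\bl=(\lambda^1,\ldots,\lambda^{p-1})$ runs through all tuples of
partitions of total size $v$, in such a way that
$$D(\bl)^\natural\cong
\beta_1(L(\lambda^1))\circ\cdots\circ\beta_{p-1}(L(\lambda^{p-1})).$$
\end{thm}

\begin{rem}\label{rem:input}
In the literature these results are phrased for Khovanov--Lauda--Rouquier
algebras of type $A^{(1)}_{p-1}$. We have forgotten the gradings and applied
the isomorphism of \cite{BK,Ro}. We have also shifted all $x_a$ by a constant
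in $\mathbb{F}_p$ depending on $\kappa$; so the $k\fS_{pd}$-module $\beta_i(F)$
does not depend on $\kappa$.

The algebra $\cS_{i,d}$ is the imaginary Schur algebra of colour $i$. The
Morita equivalence $\beta_i$ and its compatibility (a) with induction are
established in \cite{KM}. It is also shown there that $\res_\nu$ takes
$\cS_{i,d}$-modules to modules for
$\cS_{i,\nu_1}\otimes\cdots\otimes\cS_{i,\nu_t}$, so that (b) is obtained from
(a) by passing to right adjoints. The products in (c) are the simple
semicuspidal modules of content $v\delta$, by \cite{Kcusp,KM}. Finally, by
\cite{E,EK} the functor $X\mapsto X^\natural$ is a Morita equivalence between
$B_v$ and a quotient of the semicuspidal algebra. All simple semicuspidal
modules occur, since there are as many of them as there are simple
$B_v$-modules.
\end{rem}

\begin{noth}\label{noth:varieties}
{\sl Varieties.}\;
Let $V_G$ be the cohomological variety of a finite group $G$, and let $V_G(M)$
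be the support variety of a $kG$-module $M$. It is a closed cone of dimension
$\cx(M)$, and it is $\{0\}$ if and only if $M$ is projective. We use the
following facts; see \cite[Ch. 5]{Be}.

\smallskip
(a) The variety $V_G(M)$ is the union of the images of the $V_E(M)$, where $E$
runs through the elementary abelian $p$-subgroups of $G$, and $\cx(M)$ is the
maximum of their dimensions. Induction preserves complexity. The variety of an
outer tensor product is the product of the varieties. The variety of an
extension of two modules lies in the union of their varieties.

\smallskip
(b) If $E$ is elementary abelian then $V_E$ is a vector space whose dimension
is the rank of $E$, and the $V_{E'}$ for $E'\leq E$ are its subspaces defined
over $\mathbb{F}_p$. We have $V_{E'}(M)=V_{E'}\cap V_E(M)$. The variety of a
module induced from $E'$ lies in $V_{E'}$.

\smallskip
(c) The projectivized variety of an indecomposable module is connected
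\cite{Ca}.

\smallskip
(d) Let $\zeta\in H^*(G,k)$ be homogeneous of positive even degree, and suppose
that $\zeta$ vanishes at no non-zero point of $V_G(M)$. Then the tensor product
of $M$ with the Carlson module $L_\zeta$ is projective. Equivalently, the image
of $\zeta$ in the Tate algebra $\tExt^*_{kG}(M,M)$ is invertible.

\smallskip
(e) A non-projective indecomposable module is periodic if and only if it has
complexity $1$.
\end{noth}

\section{Reducing to a Single Frobenius Twist}\label{sec:reduction}

We first use self-centralizing Brauer pairs to pass from $D$ to $D^\natural$.
This works for every block $B_w$; the Rouquier condition enters with
Theorem \ref{thm:reduction}.

\begin{rem}\label{rem:knoerr}
(a) A Brauer pair $(R,e)$ of a finite group $G$ is \emph{self-centralizing} if
the block $e$ of $k[RC_G(R)]$ has defect group $R$. The corresponding block of
$kG$ then has a defect group $P$ with $C_P(R)\leq R\leq P$. Kn\"orr's Theorem
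\cite{Kn} says that each vertex of a simple module in a block $B$ is the first
component of a self-centralizing Brauer $B$-pair. In particular, if the defect
groups are abelian then they are the vertices.

\smallskip
(b) Let $(R,e)$ be a self-centralizing Brauer $B_w$-pair. After conjugation,
$P$ is a Sylow $p$-subgroup of $\fS_{pw}$. Since $Z(P)\leq R$, and $Z(P)$ has
no fixed points on $\Omega$, the set of points moved by $R$ is exactly
$\Omega$. Moreover, $C_{\fS_{pw}}(R)=Z(R)$; see \cite{O,DK}.

\smallskip
(c) Let $R\leq\fS_{pw}$ be any $p$-subgroup that stabilizes $\Omega_v$ and has
no fixed points on $\Omega_v$. The elements of $\fS_{r+pv}$ centralizing $R$
form a group $\fS_r\times C$, where $C$ acts on $\Omega_v$. By
\cite[Sect. 1]{O}, the algebra $kC$ has only one block, and Brauer
correspondence preserves the $p$-core. Therefore the Brauer homomorphism
satisfies
\begin{equation}\label{equ:brauer}
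\Br_R(b_v)=b_0 .
\end{equation}

(d) Let $e\in(kG)^R$ be an idempotent with $\Br_R(e)=0$. Then $e$ is a sum of
relative traces from proper subgroups of $R$. So, by Higman's criterion, for
any $kG$-module $X$ the $kR$-module $eX$ has no indecomposable direct summand
with vertex $R$.
\end{rem}

\begin{lemma}\label{lemma:brauer}
Let $X$ be a $B_w$-module, and let $\nu$ be a composition of $w$ with partial
sums $0=v_0<v_1<\cdots<v_t=w$. Write $X^\natural=\res_\nu X^\natural\oplus Y$
as in \ref{noth:hecke}. If $R\leq\fS_{p\nu}$ is a $p$-subgroup without fixed
points on $\Omega_{v_{t-1}}$, then $\Res_RY$ has no indecomposable direct
summand with vertex $R$.
\end{lemma}

\begin{proof}
The idempotent $e:=b_0(1-b_{v_1}\cdots b_{v_{t-1}})$ is fixed by $R$, and
$eX\cong S^\kappa\boxtimes Y$ by (\ref{equ:trunc}). By (\ref{equ:brauer}) we
have $\Br_R(e)=0$. Now apply Remark \ref{rem:knoerr}(d).
\end{proof}

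\begin{prop}\label{prop:green}
Let $D$ be a simple $B_w$-module with vertex $R\leq\fS_{pw}$. Then the
$k\fS_{pw}$-module $D^\natural$ is relatively $R$-projective, and
$\cx(D^\natural)=\cx(D)$. Moreover, $D^\natural=D^\circ\oplus D'$, where
$D^\circ$ is indecomposable with vertex $R$, and the vertices of the
indecomposable direct summands of $D'$ have fixed points on $\Omega$.
\end{prop}

\begin{proof}
By Remark \ref{rem:knoerr}(a),(b), the set of points moved by $R$ is $\Omega$.
So $N_{\fS_n}(R)$ lies in the stabilizer $L:=\fS_r\times\fS_{pw}$ of $\Omega$,
and $D$ has a Green correspondent with respect to $L$. By (\ref{equ:brauer}) we
have $\Br_R((1-b_0)b_w)=0$. Hence the Green correspondent is a direct summand
of $b_0D$. It thus has the form $S^\kappa\boxtimes D^\circ$, where $D^\circ$ is
an indecomposable direct summand of $D^\natural$ with vertex $R$. Since $D$ is
a direct summand of $\Ind_L^{\fS_n}(S^\kappa\boxtimes D^\circ)$, we get
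$\cx(D)\leq\cx(D^\circ)\leq\cx(D^\natural)\leq\cx(D)$.

Let $D'$ be a complement of $D^\circ$, and let $Z$ be an indecomposable direct
summand of $D'$. Since $S^\kappa$ is projective, the vertices of
$S^\kappa\boxtimes Z$ are those of $Z$. By Green correspondence one of them,
say $R'$, lies in ${}^gR$ for some $g\in\fS_n\smallsetminus L$. So $R'$ moves
only points of $\Omega\cap g\Omega\neq\Omega$. Finally, subgroups of $\fS_{pw}$
that are conjugate in $\fS_n$ are conjugate in $\fS_{pw}$. Thus $Z$ is
relatively $R$-projective.
\end{proof}

\begin{noth}\label{noth:layer}
{\sl Notation.}\;
From now on all blocks $B_v$ that occur are Rouquier blocks. Let
$1\leq i\leq p-1$ and $j\geq 0$, and let $\mu$ be a partition of $m$. We write
$D_{i,j}(\mu)$ for the simple $B_{p^jm}$-module whose label has $i$-th entry
$p^j\mu$ and all other entries empty. Thus
$$M_{i,j}(\mu):=D_{i,j}(\mu)^\natural\cong\beta_i(L(\mu)^{(j)}).$$
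\end{noth}

\begin{thm}[Reduction Theorem]\label{thm:reduction}
Let $D(\bl)$ be a simple $B_w$-module, with $\lambda^{ij}$ and $m_{ij}$ as in
\ref{noth:results}. Let $R_{ij}\leq\fS_{p^{j+1}m_{ij}}$ be a vertex of
$D_{i,j}(\lambda^{ij})$. Then $\prod_{i,j}R_{ij}\leq\fS_{pw}$ is a vertex of
$D(\bl)$, and
$$\cx(D(\bl))=\sum_{i,j}\cx(D_{i,j}(\lambda^{ij})).$$
\end{thm}

\begin{proof}
By (\ref{equ:steinberg}) and Theorem \ref{thm:input}(a),(c), the
$k\fS_{pw}$-module $D(\bl)^\natural$ is induced from the outer tensor product
$M$ of the modules $M_{i,j}(\lambda^{ij})$. The formula for the complexity
follows from Proposition \ref{prop:green} and \ref{noth:varieties}(a).

Put $R:=\prod_{i,j}R_{ij}$. By Proposition \ref{prop:green}, the module $M$ is
relatively $R$-projective and has an indecomposable direct summand with vertex
$R$. The same then holds for the induced module $D(\bl)^\natural$. These two
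properties determine $R$ up to conjugacy, and a vertex of $D(\bl)$ has them by
Proposition \ref{prop:green}.
\end{proof}

The factors are described by the next theorem. Its proof occupies
Sections \ref{sec:orbits}--\ref{sec:young}.

\begin{thm}\label{thm:layer}
Let $\mu$ be a $p$-restricted partition of $m\geq 1$, let $Q\leq\fS_m$ be a
vertex of $D_\mu$, and let $D:=D_{i,j}(\mu)$.

\smallskip
{\rm (a)} We have $\cx(D)=m$.

\smallskip
{\rm (b)} The module $D$ has a vertex $R$ with
$E_{j+1}\wr Q\leq R\leq\fS_{p^{j+1}m}$.

\smallskip
{\rm (c)} The groups $R$ and $E_{j+1}\wr Q$ have the same orbits.

\smallskip
{\rm (d)} We have $R=E_{j+1}\wr Q$ if $\mu$ is a $p$-core, and also if $j=0$
and $Q$ is a Sylow $p$-subgroup of a Young subgroup of $\fS_m$.
\end{thm}

\begin{proof}
(a) follows from Propositions \ref{prop:upper} and \ref{prop:lower}.

(b) is proved in Proposition \ref{prop:lower}.

(c) and (d) are proved in Proposition \ref{prop:young}.
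\end{proof}

\begin{proof}[Proof of the Theorem in \ref{noth:results}]
Parts (a) and (b) follow from Theorems \ref{thm:reduction} and
\ref{thm:layer}(a)--(c).

(c) If some $\lambda^{ij}$ is not a $p$-core then $Q_{ij}\neq 1$, so
$E_{j+1}\wr Q_{ij}$ is non-abelian. If all $\lambda^{ij}$ are $p$-cores then
$Q_{ij}=1$ and $R_{ij}=E_{j+1}^{m_{ij}}$, by Theorem \ref{thm:layer}(d).

(d) Since $w=\sum_{i,j}p^jm_{ij}<p^2$, we have $m_{ij}=0$ for $j\geq 2$. We
also have $m_{i1}<p$, so $\lambda^{i1}$ is a $p$-core and
$R_{i1}=E_2^{m_{i1}}$. Finally $u_i<p$, so the block containing
$D_{\lambda^{i0}}$ has the abelian defect group $E_1^{u_i}$. By Kn\"orr's
Theorem we may take $Q_{i0}=E_1^{u_i}$, a Sylow $p$-subgroup of a Young
subgroup. Theorem \ref{thm:layer}(d) now gives
$R_{i0}=E_1\wr Q_{i0}=(E_1\wr E_1)^{u_i}\times E_1^{m_{i0}-pu_i}$.
\end{proof}

\begin{proof}[Proof of the Corollary in Section \ref{sec:intro}]
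(a) One direction is Kn\"orr's Theorem. Conversely, let $A$ be an elementary
abelian group belonging to a self-centralizing Brauer $B$-pair. By
Remark \ref{rem:knoerr}(b) we may assume that $A\leq\fS_{pw}$ has no fixed
points on $\Omega$ and that $C_{\fS_{pw}}(A)=A$. On each of its orbits, $A$
induces a regular elementary abelian group. The product of these groups
contains and centralizes $A$, and so equals $A$. Hence $A$ is conjugate to
$\prod_jE_{j+1}^{m_j}$ for some $m_j\geq 0$ with $\sum_jp^jm_j=w$.

By part (c) of the Theorem, it suffices to write each $m_j$ as the sum of the
sizes of $p-1$ $p$-cores; note that $p$-cores are $p$-restricted. For $p\geq 5$
there is a $p$-core of every size, by Granville and Ono \cite{GO}. For $p=3$
the number of pairs of $3$-cores of total size $m$ is one third of the sum of
the divisors of $3m+2$, by Baruah and Nath \cite{BN}, and so is positive.

(b) By part (a) of the Theorem, $D(\bl)$ has complexity $1$ if and only if one
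of the $\lambda^{ij}$ is $(1)$ and all others are empty. This requires $w=p^j$
and leaves $p-1$ choices for $i$. Part (c) of the Theorem gives the vertex.
\end{proof}

\begin{rem}
For $p=2$ the same argument shows that the abelian vertices occurring in $B$
are the groups $\prod_jE_{j+1}^{m_j}$ such that $\sum_j2^jm_j=w$ and all $m_j$
are triangular numbers.
\end{rem}

\section{Subgroups with Short Orbits}\label{sec:orbits}

In this section and the next two we fix $i$ and $j$, and put
$$\beta:=\beta_i,\qquad N:=p^{j+1},\qquad E:=E_{j+1}\leq\fS_N.$$
We begin with the projectivity statement behind all our upper bounds, and then
treat the partition $\mu=(1)$.

\begin{lemma}\label{lemma:short}
Let $\mu$ be a partition of $m\geq 1$, and let $R\leq\fS_{Nm}$ be a
$p$-subgroup all of whose orbits have length at most $p^j$. Then
$\Res_RM_{i,j}(\mu)$ is projective.
\end{lemma}

\begin{proof}
Let $M:=M_{i,j}(\mu)$, and assume that $\Res_RM$ is not projective. Replacing
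$R$ by a vertex of a non-projective indecomposable direct summand, we may
assume that $R\neq 1$ and that $\Res_RM$ has an indecomposable direct summand
with vertex $R$. After conjugation, some non-trivial orbit of $R$ is
$\Omega_v$, where $1\leq v<p^j$. Then $R\leq\fS_{p\nu}$ for
$\nu:=(v,p^jm-v)$. Since $p^j$ does not divide $v$, we have
$(L(\mu)^{(j)})_\nu=0$. So $\res_\nu M=0$, by Theorem \ref{thm:input}(b). This
contradicts Lemma \ref{lemma:brauer}.
\end{proof}

\begin{prop}\label{prop:upper}
If $\mu$ is a partition of $m\geq 1$ then $\cx(D_{i,j}(\mu))\leq m$.
\end{prop}

\begin{proof}
Let $M:=M_{i,j}(\mu)$. By Proposition \ref{prop:green} it suffices to show that
$\dim V_A(M)\leq m$ for every elementary abelian $p$-subgroup $A\leq\fS_{Nm}$.
Enlarging $A$, we may assume that it is the direct product of the regular
groups which it induces on its orbits. Let these have orders
$p^{c_1},\ldots,p^{c_t}$, so that $\sum_sp^{c_s}=Nm$.

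In the $s$-th factor choose a subgroup of order $p^{\min(c_s,j)}$, and let $A'$
be the product of these subgroups. By Lemma \ref{lemma:short}, the cone
$V_A(M)$ meets the subspace $V_{A'}$ only in $0$. So its dimension is at most
the codimension of $V_{A'}$. Since $c\leq p^{c-1}$ for all integers $c\geq 1$,
we get
$$\dim V_A(M)\leq\sum_{s=1}^t\max(c_s-j,0)\leq\sum_{s=1}^tp^{c_s-j-1}=m.
\qedhere$$
\end{proof}

\begin{prop}\label{prop:line}
Let $U$ be a non-projective indecomposable $k\fS_N$-module whose restriction to
every intransitive $p$-subgroup is projective. Then $E$ is a vertex of $U$. If
$W$ is an $E$-source of $U$, then $V_E(W)$ is a line, and $W$ occurs exactly
once as a direct summand of $\Res_EU$.
\end{prop}

\begin{proof}
Let $G:=\fS_N$ and $\Gamma:=N_G(E)/E\cong\GL_{j+1}(p)$. We proceed in three
steps.

\medskip
(i) A transitive abelian group is regular. So every elementary abelian
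$p$-subgroup of $G$ is intransitive or conjugate to $E$, and $V_G(U)$ is the
image of $X:=V_E(U)$. All proper subgroups of $E$ are intransitive. Hence $X$
meets each proper subspace of $V_E$ defined over $\mathbb{F}_p$ only in $0$. As
these subspaces include hyperplanes, $X$ is a finite union of lines. It is
non-zero and $\Gamma$-stable.

The fixed points in $V_E$ of a non-trivial element of $\Gamma$ form a proper
subspace defined over $\mathbb{F}_p$. So the stabilizer in $\Gamma$ of a line
in $X$ acts faithfully on that line, and is a cyclic $p'$-group.

\medskip
(ii) Let $\ell_1,\ldots,\ell_t$ represent the $\Gamma$-orbits of lines in $X$,
with stabilizers $\Gamma_1,\ldots,\Gamma_t$. Choose a homogeneous polynomial
function on $V_E$ that is non-zero on each $\ell_s$ and zero on all other lines
in $X$. Raising it to a power, we may assume that its degree is positive, even,
and divisible by all $|\Gamma_s|$. Let $\eta\in H^*(E,k)$ be a homogeneous
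class representing this function, and let $\zeta:=\Tr_E^G(\eta)$.

Transfers to $E$ from proper subgroups of $E$ are zero on cohomology with
coefficients in $k$. So the Mackey formula gives
$\Res_E(\zeta)=\sum_{g\in\Gamma}{}^g\eta$. On $\ell_s$ this function equals
$|\Gamma_s|\,\eta\neq 0$. Thus $\zeta$ vanishes at no non-zero point of
$V_G(U)$, and its image in $\tExt^*_{kG}(U,U)$ is invertible, by
\ref{noth:varieties}(d). This image lies in the ideal
$\Tr_E^G(\tExt^*_{kE}(U,U))$, which therefore contains the identity. The
endomorphisms of $U$ factoring through a projective module are traces from the
trivial subgroup. It follows that $\mathrm{id}_U\in\Tr_E^G(\End_{kE}(U))$, so
$U$ is relatively $E$-projective. As $U$ is non-projective, but is projective
over all proper subgroups of $E$, the group $E$ is a vertex of $U$.

\medskip
(iii) The source $W$ is a non-projective indecomposable direct summand of
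$\Res_EU$. By \ref{noth:varieties}(c), its variety is one of the lines in $X$.
Let $J\leq N_G(E)$ be the inertial group of $W$. Then $J/E$ stabilizes this
line, and so is a cyclic $p'$-group. Hence $\Ind_E^JW$ is a direct sum of
modules extending $W$, and $U$ is a direct summand of
$\Ind_J^G\widetilde{W}$ for one such extension $\widetilde{W}$.

Apply the Mackey formula to $\Res_E\Ind_J^G\widetilde{W}$. A double coset $EgJ$
contributes summands with vertex $E$ only if $E\leq{}^gJ$. Since $E$ is the
only Sylow $p$-subgroup of $J$, this means that $g\in N_G(E)$. The contribution
is then ${}^gW$, and this is isomorphic to $W$ only for $g\in J$. So $W$ occurs
exactly once.
\end{proof}

\begin{cor}\label{cor:cuspidal}
Let $C:=M_{i,j}((1))=\beta(I^{(j)})$. Then $C$ is relatively $E$-projective,
and there is an indecomposable $kE$-module $W$ with vertex $E$, whose variety
is a line, and which occurs exactly once as a direct summand of $\Res_EC$.
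\end{cor}

\begin{proof}
By Lemma \ref{lemma:short}, the module $C$ is projective over every
intransitive $p$-subgroup of $\fS_N$. So in the decomposition
$C=D^\circ\oplus D'$ of Proposition \ref{prop:green} the module $D'$ is
projective. The module $D^\circ$ is non-projective, since its vertices move all
$N$ points. Apply Proposition \ref{prop:line} to $D^\circ$.
\end{proof}

\section{Multiplicity Modules}\label{sec:mult}

We keep the modules $C$ and $W$ of Corollary \ref{cor:cuspidal}. Our aim is to
recover $D_\mu$ from the restriction of $M_{i,j}(\mu)$ to $E\wr\fS_m$.

\begin{noth}\label{noth:psi}
{\sl Notation.}\;
Let $H_m:=E\wr\fS_m\leq\fS_{Nm}$, with base group $A=A_m:=E^m$. Let
$T=T_m:=W^{\otimes m}$ be the $kH_m$-module on which $\fS_m$ permutes the
tensor factors. As a $kA$-module, $T$ is indecomposable with vertex $A$, and
its variety $V_E(W)^m$ has dimension $m$.

For a $kA$-module $X$, the $kA$-homomorphisms $T\to X$ that are not split
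injective form a subspace of $\Hom_{kA}(T,X)$, since $\End_{kA}(T)$ is local.
Let $\Psi(X)=\Psi_m(X)$ be the quotient by this subspace. Then $\Psi$ is an
additive functor, and $\dim\Psi(X)$ is the multiplicity of $T$ as a direct
summand of $X$. If $X$ is a module for $E\wr Q$, where $Q\leq\fS_m$, then
conjugation makes $\Psi(X)$ a $kQ$-module. In particular, $\Psi$ takes
$k\fS_{Nm}$-modules to $k\fS_m$-modules.
\end{noth}

\begin{lemma}\label{lemma:product}
Let $m=a+b$, let $X$ be a $k\fS_{Na}$-module, and let $Y$ be a
$k\fS_{Nb}$-module. Then
$$\Psi_m\big(\Ind_{\fS_{Na}\times\fS_{Nb}}^{\fS_{Nm}}(X\boxtimes Y)\big)\cong
\Ind_{\fS_a\times\fS_b}^{\fS_m}\big(\Psi_a(X)\boxtimes\Psi_b(Y)\big).$$
\end{lemma}

\begin{proof}
The induced module on the left is a direct sum of translates of $X\boxtimes Y$,
indexed by the subsets of size $Na$ of the $Nm$ points. The subsets that are
not $A$-stable contribute $kA$-modules induced from proper subgroups of $A$.
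These are killed by $\Psi_m$, since $T_m$ has vertex $A$. The $A$-stable
subsets form a single $H_m$-orbit, and contribute
$\Ind_{H_a\times H_b}^{H_m}(X\boxtimes Y)$. The functor $\Psi_m$ takes this
module to $\Ind_{\fS_a\times\fS_b}^{\fS_m}\Psi_m(X\boxtimes Y)$.

Tensoring homomorphisms gives a map
$\Psi_a(X)\boxtimes\Psi_b(Y)\to\Psi_m(X\boxtimes Y)$ of modules for
$\fS_a\times\fS_b$. It is bijective, as one sees by decomposing $X$ and $Y$
into indecomposable modules for $A_a$ and $A_b$. Indeed, an outer tensor
product of such modules is indecomposable, and is isomorphic to $T_m$ only if
its factors are $T_a$ and $T_b$.
\end{proof}

For $F\in\cP_m$ we now define the $k\fS_m$-module
$\Phi(F):=\Psi_m(\beta(F^{(j)}))$.

\begin{lemma}\label{lemma:exact}
As a vector space, $\Phi(F)$ is naturally isomorphic to $\sch(F)$. In
particular, $\Phi$ is exact.
\end{lemma}

\begin{proof}
Let $\nu:=(p^j,\ldots,p^j)$, with $m$ parts, and let
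$K:=\fS_{p\nu}=\fS_N^m$. By Theorem \ref{thm:input}(b) and
(\ref{equ:multilinear}), there is a natural decomposition
$$\Res_K\beta(F^{(j)})\cong
\big((C\boxtimes\cdots\boxtimes C)\otimes_k\sch(F)\big)\oplus Y(F),$$
where $Y$ is an exact functor. By Corollary \ref{cor:cuspidal}, the space
$\Psi(C\boxtimes\cdots\boxtimes C)$ is one-dimensional. So it suffices to show
that $T$ is not a direct summand of $\Res_AY(F)$.

Let $A^{[s]}$ be the kernel of the projection of $A$ onto its $s$-th factor. We
claim that
\begin{equation}\label{equ:coordinate}
V_A(Y(F))\subseteq\bigcup_{s=1}^mV_{A^{[s]}}.
\end{equation}
Since $Y$ is exact, we may assume by \ref{noth:varieties}(a) that $F$ is
simple. Then $\beta(F^{(j)})=D^\natural$ for a simple $B_{p^jm}$-module $D$. By
Lemma \ref{lemma:brauer}, the vertices of all indecomposable direct summands of
the $kK$-module $Y(F)$ have fixed points. By the Mackey formula, the same holds
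for $\Res_AY(F)$. As $E$ acts regularly, a subgroup of $A$ with a fixed point
lies in some $A^{[s]}$. This proves (\ref{equ:coordinate}).

The variety $V_E(W)^m$ of $T$ contains points all of whose $m$ components are
non-zero. It is therefore not contained in the right-hand side of
(\ref{equ:coordinate}), and the lemma follows.
\end{proof}

\begin{prop}\label{prop:schur}
Let $\mu$ be a $p$-restricted partition of $m$. Then $\Phi(L(\mu))$ is
isomorphic to $D_\mu$ or to $D_\mu\otimes\mathrm{sgn}$.
\end{prop}

\begin{proof}
By Lemma \ref{lemma:exact}, the $k\fS_a$-module
$\varepsilon_a:=\Phi(\Lambda^a)$ is one-dimensional, for $1\leq a\leq m$.
Frobenius twists commute with tensor products. So Theorem \ref{thm:input}(a)
and Lemma \ref{lemma:product} show that $\Phi(\Lambda^\nu)$ is induced from
$\varepsilon_{\nu_1}\boxtimes\cdots\boxtimes\varepsilon_{\nu_t}$, for each
composition $\nu$ of size at most $m$.

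For $a\geq 2$ the functor $\Lambda^a$ embeds into
$\Lambda^2\otimes I^{\otimes(a-2)}$. Since $\Phi$ is exact, $\varepsilon_a$
embeds into $\Ind_{\fS_2}^{\fS_a}\varepsilon_2$, and so restricts to
$\varepsilon_2$. Hence either all $\varepsilon_a$ are sign modules, or all are
trivial. In the first case let $\varepsilon$ be the trivial $k\fS_m$-module,
and in the second case the sign module. Then
$\Phi(\Lambda^\nu)\cong\sch(\Lambda^\nu)\otimes\varepsilon$ for all
compositions $\nu$ of $m$.

The functors $\Phi$ and $\sch$ are exact, and the $\Lambda^\nu$ span the
Grothendieck group of $\cP_m$. Thus $\Phi(F)$ and $\sch(F)\otimes\varepsilon$
have the same composition factors, for all $F\in\cP_m$. For $F=L(\mu)$ the
latter module is the simple module $D_\mu\otimes\varepsilon$.
\end{proof}

\begin{prop}\label{prop:lower}
Let $\mu$ be a $p$-restricted partition of $m\geq 1$, and let $Q$ be a vertex
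of $D_\mu$. Then $\cx(D_{i,j}(\mu))\geq m$, and $D_{i,j}(\mu)$ has a vertex $R$
with $E\wr Q\leq R\leq\fS_{Nm}$.
\end{prop}

\begin{proof}
Let $M:=M_{i,j}(\mu)$. By Proposition \ref{prop:schur}, the module $\Psi(M)$ is
simple with vertex $Q$. In particular $T$ is a direct summand of $\Res_AM$, so
that $\cx(D_{i,j}(\mu))=\cx(M)\geq m$.

The module $\Res_Q\Psi(M)$ has an indecomposable direct summand with vertex
$Q$. Since $\Psi$ is additive, the same is true of $\Psi(U)$, for some
indecomposable direct summand $U$ of $\Res_{E\wr Q}M$. Let $R'$ be a vertex of
$U$. As $\Res_AU$ has the direct summand $T$, which has vertex $A$, and as $A$
is normal in $E\wr Q$, the Mackey formula gives $A\leq R'$.

By Higman's criterion, $\mathrm{id}_U=\Tr_{R'}^{E\wr Q}(\alpha)$ for some
$\alpha\in\End_{kR'}(U)$. Then $\Psi(\alpha)$ is an endomorphism of $\Psi(U)$
commuting with $R'/A$, and its trace from $R'/A$ to $Q$ is the identity. So
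$\Psi(U)$ is relatively $R'/A$-projective, which forces $R'=E\wr Q$.

By Proposition \ref{prop:green}, the module $M$ is projective relative to a
vertex $R\leq\fS_{Nm}$ of $D_{i,j}(\mu)$. So the vertex $E\wr Q$ of $U$ lies in
an $\fS_{Nm}$-conjugate of $R$.
\end{proof}

\section{Young Subgroups}\label{sec:young}

It remains to bound the vertex of $D_{i,j}(\mu)$ from above. For this we use
the well-known description of $L(\mu)$ as the image of a norm map.

\begin{lemma}\label{lemma:norm}
Let $\mu$ be a $p$-restricted partition of $m$, and suppose that $D_\mu$ is
projective relative to the Young subgroup $\fS_\nu$. Then $L(\mu)$ is a direct
summand of $\Delta G$ for some $G\in\cP_\nu$. If $D_\mu$ is projective then
$L(\mu)$ is a direct summand of $I^{\otimes m}$.
\end{lemma}

\begin{proof}
For a $k\fS_m$-module $X$, let $\fS_m$ act diagonally on
$I^{\otimes m}\otimes_kX$, and let $\Theta(X)\in\cP_m$ be the image of the norm
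map
$$(I^{\otimes m}\otimes_kX)_{\fS_m}\longrightarrow
(I^{\otimes m}\otimes_kX)^{\fS_m}$$
from coinvariants to invariants. Then $\Theta$ is an additive functor. Since
$\sch(I^{\otimes m})$ is the regular bimodule, we have
$\sch(\Theta(X))\cong X$. Moreover, $\Theta(X)$ is both a quotient and a
subfunctor of a direct sum of copies of $I^{\otimes m}$. So $\sch$ kills no
non-zero quotient and no non-zero subfunctor of $\Theta(X)$. It follows that
$\Theta(D_\mu)$ is simple, and hence that $\Theta(D_\mu)\cong L(\mu)$.

Now let $D_\mu$ be a direct summand of $\Ind_{\fS_\nu}^{\fS_m}Y$. By Frobenius
reciprocity, $\Theta(\Ind_{\fS_\nu}^{\fS_m}Y)$ is the image of the norm map of
$\fS_\nu$ on $I^{\otimes m}\otimes_kY$. This is $\Delta G$, where
$G(V_1,\ldots,V_t)$ is the image of the norm map of $\fS_\nu$ on
$V_1^{\otimes\nu_1}\otimes\cdots\otimes V_t^{\otimes\nu_t}\otimes Y$. The last
assertion follows from $\Theta(k\fS_m)\cong I^{\otimes m}$.
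\end{proof}

\begin{prop}\label{prop:young}
Let $\mu$, $Q$ and $R$ be as in Proposition \ref{prop:lower}. Then $R$ and
$E\wr Q$ have the same orbits. They are equal if $\mu$ is a $p$-core, and also
if $j=0$ and $Q$ is a Sylow $p$-subgroup of a Young subgroup of $\fS_m$.
\end{prop}

\begin{proof}
Let $M:=M_{i,j}(\mu)$, and let $\fS_\nu$ be a Young subgroup containing a
conjugate of $Q$. By Lemma \ref{lemma:norm}, the functor $L(\mu)^{(j)}$ is a
direct summand of $\Delta(G^{(j)})$, where $G^{(j)}\in\cP_{p^j\nu}$ is obtained
from $G$ by twisting in every variable. By Theorem \ref{thm:input}(a), the
module $M$ is relatively $\fS_{N\nu}$-projective. So $R$ is conjugate to a
subgroup of $\fS_{N\nu}$, by Proposition \ref{prop:green}.

Take for $\nu$ the orbit lengths of $Q$. Then $R$ has at least as many orbits
as $\fS_{N\nu}$, that is, at least as many as $E\wr Q$. Since $E\wr Q\leq R$,
the orbits coincide.

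If $j=0$ and $Q$ is a Sylow $p$-subgroup of $\fS_\nu$, then $E\wr Q=E_1\wr Q$
is a Sylow $p$-subgroup of $\fS_{p\nu}$. Hence $R=E\wr Q$.

If $\mu$ is a $p$-core then $Q=1$, and $L(\mu)^{(j)}$ is a direct summand of
$(I^{(j)})^{\otimes m}$. So $M$ is a direct summand of $C\circ\cdots\circ C$,
which is relatively $E^m$-projective by Corollary \ref{cor:cuspidal}. Hence
$R=E^m$.
\end{proof}

This completes the proof of Theorem \ref{thm:layer}.

\section{Examples}\label{sec:examples}

\begin{expl}\label{expl:small}
(a) Let $p=2$, $\kappa=(1)$ and $w=2$, so that $B_2$ is the principal block of
$k\fS_5$. The label $(1^2)$ gives complexity $2$ and vertex $E_1\wr E_1$; this
is the trivial module. The label $(2)$ gives complexity $1$ and vertex $E_2$.
This is the simple module of dimension $4$, which is induced from the natural
module of $\mathfrak{A}_5\cong\mathrm{SL}_2(4)$.

\smallskip
(b) Let $p=3$, $\kappa=(6,4,2^2,1^2)$ and $w=3$. Then $B_3$ is a Rouquier block
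of $k\fS_{25}$ with ten simple modules. Up to interchanging the two entries of
the label, they are as follows:
$$\begin{array}{|l|c|c|c|}
\hline
\bl & \text{complexity} & \text{vertex} & \text{order}\\
\hline\hline
((1^3),\varnothing),\ ((2,1),\varnothing) & 3 & E_1\wr E_1 & 81\\
((1^2),(1)),\ ((2),(1)) & 3 & E_1^3 & 27\\
((3),\varnothing) & 1 & E_2 & 9\\
\hline
\end{array}$$
\end{expl}

\begin{expl}\label{expl:strict}
Let $p=2$, $\kappa=(3,2,1)$ and $w=4$, so that $n=14$. The labels $(1^4)$,
$(2,1^2)$, $(3,1)$, $(2^2)$, $(4)$ give the complexities $4,4,3,2,1$. By
Theorems \ref{thm:reduction} and \ref{thm:layer}, the labels $(1^4)$, $(3,1)$
and $(4)$ give as vertices a Sylow $2$-subgroup of $\fS_8$, the group
$(E_1\wr E_1)\times E_2$, and the group $E_3$, respectively. For $(2^2)$ we
only obtain the lower bound $E_2\wr E_1$.

For $\mu=(2,1^2)$ the module $D_\mu$ has dimension $2$ and vertex $E_2$. So the
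lower bound is $R_0:=E_1\wr E_2$, which has index $2$ in a Sylow $2$-subgroup
of $\fS_8$. We show that it is not attained, so that the Sylow $2$-subgroups of
$\fS_8$ are vertices of $D_{1,0}(\mu)$.

\smallskip
Let $M:=\beta_1(L(\mu))$ and $Y:=\res_{(2,2)}M$. In terms of Schur functions,
the character of $L(\mu)$ is $s_{(2,1^2)}-s_{(1^4)}$. Its component of bidegree
$(2,2)$ is $s_{(2)}\otimes s_{(1^2)}+s_{(1^2)}\otimes s_{(2)}$. Here
$s_{(1^2)}$ is the character of $L((1^2))$, and $s_{(2)}$ is the sum of the
characters of $L((1^2))$ and $L((2))$. By Example \ref{expl:small}(a) and
Remark \ref{rem:input}, the functor $\beta_1$ takes these two simple functors
to modules of dimensions $1$ and $4$. Hence $\dim Y=10$.

Assume that $M$ is relatively $R_0$-projective, and let
$A:=E_2\times E_2\leq\fS_4\times\fS_4$. No conjugate of $R_0$ contains one of
the two factors of $A$. Indeed, a subgroup of $R_0$ moving exactly four points,
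and transitive on them, would induce a transposition on the four orbits of the
base group of $R_0$. So no vertex of an indecomposable direct summand of
$\Res_AY$ contains a factor of $A$.

The dimension of an indecomposable $kA$-module is divisible by the index of its
vertex, and $4$ does not divide $10$. So one of these vertices has index $2$ in
$A$. There are nine subgroups of index $2$ in $A$ containing neither factor,
and $\fS_4\times\fS_4$ permutes them transitively. Since this group acts on
$Y$, all nine occur as vertices of direct summands of $\Res_AY$. Thus
$\dim Y\geq 18$, a contradiction.
\end{expl}

\end{document}
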